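\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp asymptotics for the generalized repetition threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R(a,l)$ be the infimum of the exponents that an infinite sequence over $a$ letters can avoid when only periods of length at least $l$ are counted. Rumyantsev showed that $al\,(R(a,l)-1)$ lies between $1$ and an absolute constant.

We prove that this quantity tends to $2$ as $a,l\to\infty$, and that
$R(a,l)=1+\frac{1}{(\lfloor a/2\rfloor-2)\,l}+O(l^{-2})$ for every fixed sufficiently large $a$. We also show that the conjectured equality $R(3,l)=1+\frac1l$ is false for all large $l$.
\end{abstract}

\section{Introduction}

For a nonempty string $x$, the prefix of $xxx\ldots$ of length $r|x|$ is called a fractional power with \emph{period} $|x|$ and \emph{exponent} $r$. Ilie, Ochem and Shallit~\cite{ios} asked how small the exponents in an infinite sequence can be if short periods are ignored. Their threshold $R(a,l)$ is the infimum of all $r>1$ for which some sequence over $a$ letters has no factor with period at least $l$ and exponent at least $r$. The case $l=1$ is Dejean's repetition threshold~\cite{dejean}. Computer experiments led to the conjecture that $R(3,l)=1+1/l$ for all $l\ge2$; see \cite[Conjecture~3]{is} and~\cite{ios}.

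The best general bounds known to us are
$$
1+\frac{1}{1+\left\lfloor\frac{3l+2}{4}(a-1)\right\rfloor}\le R(a,l)\le 1+\frac{c}{al}.
$$
The lower one is due to Fiorenzi, Ochem and Vaslet~\cite{fov}. The upper one, with an unspecified absolute constant $c$, was obtained by Rumyantsev~\cite{rum} using Kolmogorov complexity and the Lov\'asz local lemma. Together they give the order of $R(a,l)-1$, but not the constant.

In this paper we find the exact constant for every large alphabet. There is an $a_0$ such that for all $a\ge a_0$ and $l\ge13$
\begin{equation}\label{main}
1+\frac{1}{(\lfloor a/2\rfloor-2)\,l+90a^3}\le R(a,l)\le 1+\frac{1}{(\lfloor a/2\rfloor-2)\,l}.
\end{equation}
The upper bound holds for all $a\ge700$, and the lower bound holds for all even $a\ge 60$. We also prove that $R(a,l)\ge1+\frac{2}{a(l+2\sqrt l)}$ for all $a\ge4$ and $l\ge1$. Consequently
$$
R(a,l)=1+\frac{2+o(1)}{al}
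$$
as $a$ and $l$ tend to infinity, at any relative speed. Finally, we prove that
$$
R(3,l)\ge 1+\frac{1}{\frac{25}{26}\,l+1200},
$$
which refutes the conjecture above for every $l>31200$.

For small alphabets the exact constant remains open. Some restriction on $a$ in~\eqref{main} is necessary, since $\lfloor a/2\rfloor-2\le0$ for $a\le5$. We have not tried to optimize $a_0$, and the value given by our proof for odd $a$ is very large.

\section{Sparse sequences and clean strings}

Fix $l$. Call a sequence \emph{$D$-sparse} if the distance $p$ between two occurrences of any string of length $m\ge1$ satisfies $p<l$ or $p\ge mD$. Two such occurrences are the same thing as a power with period $p$ and exponent $1+m/p$. Hence
$$
D(a,l):=\frac{1}{R(a,l)-1}
$$
is the supremum of all $D$ for which a $D$-sparse sequence over $a$ letters exists. We state our theorems in terms of $D(a,l)$.

If $D\ge2l$, then ``being at distance less than $l$'' is an equivalence relation on the occurrences of a given letter. Its classes are called \emph{clusters}. Different clusters of one letter are at distance at least $D$.

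Put $M=90a^2$. A string is \emph{clean} if none of its factors of length $M/3$ has period $2$. (Constant strings have period $2$.) A \emph{cell} is a factor of length $M$ of a clean string.

\begin{lemma}\label{clean}
If $a\ge2$ and $D\ge l/2$, then every $D$-sparse sequence over $a$ letters has a clean factor of length at least $22D$.
\end{lemma}

\begin{proof}
Let $m=30a^2$, and consider the first $\lceil mD\rceil$ positions. Those at which a given string of length $m$ starts lie in an interval of $l$ positions. There are $a^2$ strings of length $m$ with period $2$. After removing the corresponding intervals, we are left with an interval of at least
$(mD-a^2l)/(a^2+1)\ge22D$ positions. The factor occupying it is clean.
\end{proof}

\begin{lemma}\label{cell}
Every cell contains at least two letters. If it contains exactly two, they can be named $x,y$ so that $xy$, $yx$, $xxy$ and $yxx$ all occur in it. If it contains more, it has at least three different factors $xy$ with $x\ne y$.
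\end{lemma}

\begin{proof}
Each third of the cell is nonconstant. If there are two letters, both occur in each third, so $xy$ and $yx$ occur. The middle third does not alternate, so it contains a square, say $xx$. This gives $xxy$ and $yxx$.

In general, replace each maximal run of equal letters by one letter. At least four letters remain. If the result has only two different factors of length $2$, these must alternate, and then only two letters occur.
\end{proof}

\section{The upper bound}

As in the last step of the proof in~\cite{rum}, we cut the sequence into blocks of length $l$ and use two letters in each block. We choose the pairs of letters so that a pair recurs much more rarely than a letter. The blocks are filled explicitly, using pieces of Sturmian sequences~\cite{mh} with varying slopes.

\begin{theorem}\label{upper}
If $a\ge700$ and $l\ge13$, then $D(a,l)\ge(\lfloor a/2\rfloor-2)\,l$.
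\end{theorem}

\begin{proof}
Put $q=\lfloor a/2\rfloor-1$, $D=(q-1)l$ and $T=q(q+1)$. We use $2q+2$ letters: $A_j$ with $j$ taken modulo $q$, $B_j$ with $j$ taken modulo $q+1$, and $Z$. Block number $j\ge0$ has length $l$ and is written with two letters $x,y$ given by the table below. The table also prescribes the \emph{junction}, that is, the last letter of block $j$ followed by the first letter of block $j+1$. Block $0$ begins with $B_0$.
$$
\begin{array}{c|c|c|c}
j\bmod(2q+2)&x&y&\text{junction}\\ \hline
0,\dots,q-1&A_j&B_j&A_jA_{j+1}\\
q,\dots,2q-1&B_j&A_j&B_jB_{j+1}\\
2q&B_j&A_j&B_jZ\\
2q+1&Z&A_j&ZB_{j+1}
\end{array}
$$

A block consists of a head, $r=\lfloor(l-7)/6\rfloor\ge1$ slots, and a tail.
\begin{itemize}
\item The head is $xyxy$ or $yxxy$, according to the prescribed first letter.
\item A slot stores one bit: it is $xyxyxy$ for $0$ and $xxyxxy$ for $1$.
\item The tail has the remaining length, which is between $3$ and $8$. It is a concatenation of strings $xy$ and $xxy$, followed by $x$ if that is the prescribed last letter.
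\end{itemize}
No block contains $yy$ or $xxx$. The first two letters of a block differ, and so do the last two. By the table, a junction never occurs as a factor inside a block.

Number all the slots of the sequence $0,1,2,\ldots$\,. Let $\varphi=(1+\sqrt5)/2$, and write $\{\cdot\}$ for the fractional part. Put
$$
\alpha(t)=\bigl\{\varphi\lfloor t/(rT)\rfloor\bigr\},\qquad F(t)=\sum_{i<t}\alpha(i),
$$
and store the bit $\lfloor F(t+1)\rfloor-\lfloor F(t)\rfloor$ in slot $t$. Over any interval of slots, the sum of the bits differs from the sum of the $\alpha(t)$ by less than $1$. Also, for $h\ge1$,
\begin{equation}\label{gold}
|\alpha(t+hrT)-\alpha(t)|\ge\frac1{3h}.
\end{equation}
Indeed, this difference is congruent to $h\varphi$ modulo $1$, and the integer $v$ nearest to $h\varphi$ satisfies $1\le|v^2-vh-h^2|\le|v-h\varphi|(\sqrt5h+\frac12)$.

Let a string $f$ of length $m$ occur twice at distance $p\ge l$. We must show that $p\ge mD$.

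Different blocks containing the same letter have numbers at least $q$ apart. This settles $m=1$. Different blocks with the same $x$ have numbers at least $2q$ apart: adding $q$ to $j$ takes it out of the first row of the table, and adding $q+1$ takes it out of the second and third rows. The same holds for blocks followed by the same junction. So if $f$ is a junction or a string $xx$, then $p\ge(2q-1)l\ge2D$.

In all other cases $f$ contains two adjacent different letters of one block. In the two occurrences of $f$, these lie in two blocks with the same pair of letters. The difference of the block numbers is divisible by $q$ and by $q+1$, so it is $hT$ for some $h\ge1$. Therefore
$$
p>(hT-1)l\ge h(q+2)D.
$$
As $q\ge349$, it suffices to prove that $m\le328h$.

First suppose that $f$ contains no junction. Then each occurrence lies in one block. Let $\alpha$ and $\alpha'$ be the values of $\alpha(t)$ in these two blocks. Delete the first $4$ and the last $8$ letters of $f$ (we may assume $m>12$). What remains lies within the slots in both occurrences. In the first one it contains $N$ whole slots, where $m\le6N+22$.

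Let $S$ be the sum of their bits, so $|S-N\alpha|<1$. These $6N$ letters contain exactly $2S$ pairs of equal neighbours. In the second occurrence the same letters contain at least $N-1$ whole slots and lie within at most $N+1$ slots. Hence $|S-N\alpha'|<2$. By~\eqref{gold} we get $N<9h$, and so $m\le76h$.

Now suppose that $f$ contains a junction. Then $p$ is a multiple of $l$, so $p=hTl$. Let $Y$ be the interval of numbers of the whole slots in the first occurrence. Among any $18$ consecutive positions there is one at which a slot starts, so $m\le18|Y|+22$. For $t\in Y$, the slots $t$ and $t+hrT$ store the same bit. Thus the sum of
$$
\delta(t)=\alpha(t+hrT)-\alpha(t)
$$
over any subinterval of $Y$ is less than $2$ in absolute value.

The function $\delta$ is constant on each group of $rT$ slots with the same $\lfloor t/(rT)\rfloor$, and its values are among $\{h\varphi\}$ and $\{h\varphi\}-1$. One of these two numbers exceeds $\frac12$ in absolute value, so it cannot be taken on a whole group inside $Y$. Hence $Y$ splits into at most three intervals on which $\delta$ is constant. By~\eqref{gold}, each has fewer than $6h$ elements. So $|Y|<18h$ and $m\le328h$.
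\end{proof}

\section{Weak lower bounds}

We begin with two simple lower bounds for $R(a,l)$. The first rests on the fact that almost every place in the sequence needs two letters. With Theorem~\ref{upper}, it already shows that $al\,(R(a,l)-1)\to2$.

\begin{theorem}
If $a\ge4$ and $l\ge1$, then $D(a,l)\le a(l/2+\sqrt l)$.
\end{theorem}

\begin{proof}
Take a $D$-sparse sequence. We may assume $D\ge2l$. Put $m=\lceil\sqrt l\,\rceil$, and consider the factors of length $m$ starting at positions $0,1,2,\ldots$\,. A cluster meets at most $l+m-1$ of them. So those containing a given letter $x$ have upper density at most $(l+m-1)/D$. Those equal to $x^m$ have upper density at most $l/(mD)$. Every factor either contains two letters or is constant, so
$$
2\le \frac aD\Bigl(l+m-1+\frac lm\Bigr)\le\frac aD\,(l+2\sqrt l).\qedhere
$$
\end{proof}

For three letters and $D$ close to $l$, the factors of length $2$ are forced to recur almost periodically. Then a factor of length $3$ recurs too early.

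\begin{theorem}
For all $l\ge1$ we have $D(3,l)\le\frac{25}{26}\,l+1200$. In particular, $R(3,l)>1+1/l$ for $l>31200$.
\end{theorem}

\begin{proof}
Here $M=810$. Put $g=\lceil(l+M)/13\rceil$ and $D=(25g+M)/2$, so that $D\le\frac{25}{26}l+1200$. Suppose that a $D$-sparse sequence over $\{0,1,2\}$ exists. In the clean factor given by Lemma~\ref{clean}, let $C_t$ be the cell starting at position $tg$, for $0\le t\le100$.

For a string $f$ of length $2$, let $X_f$ be the set of all $t$ such that $f$ occurs in $C_t$. Since $13g-M\ge l$ and $25g+M=2D$, no two elements of $X_f$ differ by $13,\dots,25$. So $X_f$ splits into classes of diameter at most $12$, at mutual distances at least $26$. In particular, any $38$ consecutive integers contain at most $13$ elements of $X_f$.

Apply Lemma~\ref{cell} to any $38$ consecutive cells $C_t$. The six strings $xy$ with $x\ne y$ make at most $78$ appearances in total, and each cell needs at least two. So at most $2$ of the cells contain all three letters, and each $xy$ appears in at least $76-5\cdot13=11$ cells. The remaining cells, at least $36$, each contain a square. So each $xx$ appears in at least $36-2\cdot13=10$ cells.

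The interval $[0,25]$ meets at most one class of $X_f$. Let $b$ be the last element of that class. None of $b+1,\dots,b+25$ is in $X_f$. Hence $X_f$ omits at most $2$ of the numbers $b+26,\dots,b+38$ if $f=xy$, and at most $3$ if $f=xx$. The class shifted by $37$ lies in $[b+25,b+37]$. So the number of $t\in X_f\cap[0,25]$ with $t+37\notin X_f$ is at most $3$ if $f=xy$, and at most $4$ if $f=xx$.

Discard these $t$ for $f=01,12,20,00,11,22$. Discard also those $t$ for which $C_t$ or $C_{t+37}$ has three letters. We have discarded at most $9+12+4=25$ values, so some $t\in[0,25]$ remains. The cells $C_t$ and $C_{t+37}$ have the same two letters. Name them so that $C_t$ contains $xxy$ and $yxx$. Then $C_{t+37}$ contains $xx$, and hence one of these two strings. The distance between the two occurrences is at least $l$ and less than $37g+M\le3D$, a contradiction.
\end{proof}

\section{The final lower bound}

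The next theorem and Theorem~\ref{upper} together give~\eqref{main}.

\begin{theorem}\label{lower}
Let $a\ge60$ be even, or let $a$ be odd and sufficiently large. Then for all $l\ge1$
$$
D(a,l)\le(\lfloor a/2\rfloor-2)\,l+90a^3.
$$
\end{theorem}

The rest of the paper is devoted to its proof. Put
$$
k=\lfloor a/2\rfloor\ge30,\qquad L=\lceil l/M\rceil+1,\qquad D=\bigl((k-2)L+2\bigr)M.
$$
Then $2l\le D\le(k-2)l+90a^3$. Suppose that a $D$-sparse sequence over $a$ letters exists. By Lemma~\ref{clean} it has a clean factor of length $20kLM$.

\subsection*{Clusters and chains}

Let $W$ be any clean factor of length $KLM$, where $K\ge k+20$, written in an alphabet of $n$ letters, where $n\in\{2k,2k+1\}$. Cut $W$ into consecutive cells numbered $0,1,\dots,KL-1$. From now on, cells and clusters are those of $W$.

A cluster \emph{covers} all cells from the one containing its first position to the one containing its last. It covers at most $L$ cells, and each cell is covered by at least two clusters. By the choice of $D$, the clusters that cover some cell in an interval $[t,\,t+(k-2)L+1]$ have pairwise different letters. A cluster is \emph{heavy} if it contains two adjacent positions, and \emph{light} otherwise. We call this its \emph{weight}.

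List the clusters as $u_i$ in the order of their first cells $s_i$, breaking ties arbitrarily. Let $u_1$ be the first with $s_i>0$, and let $c_i$ be the letter of $u_i$. The two or more clusters covering cell $s_i+L$ start after cell $s_i$, so
\begin{equation}\label{step}
s_{i+2}\le s_i+L.
\end{equation}
Likewise $s_2\le L$. Thus $u_1,\dots,u_{2K-2}$ exist, and \eqref{step} holds within this range.

Put $t_i=s_{i+2}-1$. Call the index $i$ \emph{good} if cell $t_i$ is covered by $u_i$ and $u_{i+1}$ and by no other cluster. Otherwise call it \emph{bad}. If $i$ is bad, then $t_i$ is covered by a cluster with index at most $i-1$, so
\begin{equation}\label{jump}
s_{i+2}\le s_{i-1}+L.
\end{equation}
We refer to $\{u_i,u_{i+1}\}$ as \emph{pair $i$}, and call the pair good if $i$ is good. Lemma~\ref{cell} gives three rules.
\begin{itemize}
\item[(P1)] A good pair contains a heavy cluster.
\item[(P2)] Suppose that $t_i$ is covered by exactly two clusters, $j$ is good, and $i+2\le j\le i+3k$. Then the cells $t_i$ and $t_j$ do not have the same two letters.
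\item[(P3)] Suppose that $i,j$ are good and $i+2\le j\le i+5k$. Then pairs $i$ and $j$ cannot both consist of a heavy cluster of a letter $x$ and a light cluster of a letter $y$.
\end{itemize}
Indeed, a violation of (P2) gives an occurrence of $xy$ in both cells, and a violation of (P3) gives an occurrence of $xxy$ in both. The letters $x$ belong to different clusters, so the distance is at least $l$. By~\eqref{step} it is less than $(\lceil3k/2\rceil L+1)M\le2D$ in the first case, and less than $(\lceil5k/2\rceil L+1)M\le3D$ in the second.

A \emph{chain} is a succession of moves on indices. Each move is either an ordinary move $i\to i+2$ or a \emph{jump} $b-1\to b+2$ with $b$ bad. By \eqref{step} and~\eqref{jump}, a move increases $s_i$ by at most $L$. This gives our counting rule.
\begin{itemize}
\item[(C)] Suppose that a chain of $k-2$ moves starts at $i+2$ and has $g$ jumps. Then the clusters covering $t_i$, together with $u_{i+2},\dots,u_{i+2k-2+g}$, have pairwise different letters. There are at least $2k-1+g$ of these clusters.
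\end{itemize}

\begin{lemma}\label{chain}
Let $6\le p\le2K-2k-2$. No chain of at most $k-3$ moves starting at $p$ has exactly $n-2k+1$ jumps.
\end{lemma}

\begin{proof}
Suppose there is one. Append ordinary moves until it has $k-3$ moves. With $i=p-4$, it then leads from $i+4$ to $i+n-1$. If $i+2$ or $i+n$ were bad, we could prepend or append a jump, and (C) would give $n+1$ letters. So both indices are good.

Prepend an ordinary move. By (C), exactly two clusters cover $t_i$, and their letters together with $c_{i+2},\dots,c_{i+n-1}$ make up the whole alphabet. Now append an ordinary move instead. By (C), the letters $c_{i+2},\dots,c_{i+n+1}$ are all different. So $c_{i+n}$ and $c_{i+n+1}$ are the two letters of cell $t_i$, contrary to (P2).
\end{proof}

The next lemma is essentially the argument by which Currie and Mol~\cite{cm} bound the undirected repetition threshold from below. Keeping track of the one missing letter goes back to Pansiot~\cite{pansiot}.

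\begin{lemma}\label{spare}
There is no $i$ such that, for every $j\in[i,i+5]$, the indices $j$ and $j+n-1$ are good and the letters $c_j,\dots,c_{j+n-2}$ are all different.
\end{lemma}

\begin{proof}
Suppose there is one, and let $z_j$ be the letter missing from $c_j,\dots,c_{j+n-2}$. For each $j\in[i,i+4]$ there are two options. Either $c_{j+n-1}=c_j$ and $z_{j+1}=z_j$ (\emph{keep}), or $c_{j+n-1}=z_j$ and $z_{j+1}=c_j$ (\emph{swap}).

Two consecutive keeps violate (P2). So do the successions swap, keep, swap and swap, swap, swap starting at $j$, because both give $\{c_{j+n},c_{j+n+1}\}=\{c_j,c_{j+1}\}$. Hence there is a swap at some $j\in\{i,i+1\}$, and it is followed by a swap and then a keep. But the swap at $j+1$ must also be followed by a swap, a contradiction.
\end{proof}

\begin{lemma}\label{even}
The case $n=2k$ is impossible.
\end{lemma}

\begin{proof}
The jump at a bad index $b\in[7,2k+20]$ would belong to a chain of at most $k-3$ moves, with no other jump, starting in $[6,29]$. So by Lemma~\ref{chain} all these indices are good. By (C) with $g=0$, the index $i=7$ then contradicts Lemma~\ref{spare}.
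\end{proof}

This proves Theorem~\ref{lower} for even $a$.

\subsection*{Odd alphabets}

Now let $n=a=2k+1$ and $K=20k$, with $k$ large. All indices below lie in the range allowed by Lemma~\ref{chain}. The \emph{return} of a cluster is the next cluster with the same letter.

\begin{lemma}\label{odd}
\textup{(a)} The return of a heavy cluster is light.

\textup{(b)} Two bad indices in $[2k,30k]$ cannot have an odd difference that is at most $2k-7$.
\end{lemma}

\begin{proof}
(a) The cells strictly between a cluster and its return use at most $2k$ letters. By Lemma~\ref{even}, there are fewer than $(k+20)L$ of them. So both clusters lie within $(k+22)L\le2(k-2)L$ consecutive cells. If both were heavy, a square $xx$ would recur at a distance in $[l,2D)$.

(b) If the difference is at least $3$, then both jumps belong to one chain of at most $k-3$ moves, contrary to Lemma~\ref{chain}. Suppose that $b$ and $b+1$ are bad. By the same argument, all indices in $[b-2k+8,b-3]$ and in $[b+4,b+2k-7]$ are good. For $j\in[b-k,b-k+5]$, a chain of $k-2$ moves from $j+2$ can use one of the two jumps. By (C), the letters $c_j,\dots,c_{j+2k-1}$ are all different. This contradicts Lemma~\ref{spare}.
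\end{proof}

Let $\mu(i)$ be the number of heavy clusters with index less than $i$. Let $\nu(j)$ be the number of heavy clusters whose return has index less than $j$. By (P1) and Lemma~\ref{odd}(a),
\begin{equation}\label{mono}
\mu(i+2)\ge\mu(i)+1,\qquad \nu(i+2)\le\nu(i)+1\qquad\text{for good }i.
\end{equation}
The definitions also give the following fact.
\begin{itemize}
\item[(G)] If $c_i,\dots,c_{j-1}$ are all different, then $\mu(i)-\nu(j)$ counts the letters that are missing from this list and whose last cluster before $u_i$ exists and is heavy.
\end{itemize}

Call $i$ \emph{tight} if $i$ and $i+2k$ are good and $c_i,\dots,c_{i+2k-1}$ are all different. A \emph{progression} will always have difference $2$.

\begin{lemma}\label{tight}
For every $N$ there is an $N'$ such that, whenever $k\ge N'$, every interval $J=[i_0,i_0+3N']\subset[3k,10k]$ contains a progression of $N$ tight indices.
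\end{lemma}

\begin{proof}
First suppose that there is a bad index $b\in[i_0+N',\,i_0+2k+2N']$. Let $i\in[b-2k+7,b-7]$ with $b-i$ odd. By Lemma~\ref{odd}(b), $i$ and $i+2k$ are good. A chain of $k-2$ moves from $i+2$ can use the jump at $b$, so $i$ is tight by (C). The interval $[b-2k+7,b-7]$ meets $J$ in an interval of length at least $N'-14$, which suffices.

Now suppose that there is no such $b$. Put $d=2k-1$, and consider $i\in[i_0+N',i_0+2N']$. By (C), the letters $c_i,\dots,c_{i+d-1}$ are all different. By (G), the number $\mu(i)-\nu(i+d)$ is $0$, $1$ or $2$. By~\eqref{mono}, it does not decrease when $i$ grows by $2$, so it increases for at most four values of $i$. Hence there is a subinterval of length $N'/5-O(1)$ on which both of the inequalities used are equalities. On it, the weights of the $u_i$ alternate, and the clusters $u_{i+d}$ alternately are and are not returns of heavy clusters. We work in this subinterval, away from its ends.

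Call $i$ \emph{early} if $c_{i+d}=c_i$. An index that is not early is tight. Let $i$ be early. By (P2), neither $i-1$ nor $i+1$ is early, and $c_{i+d+1}\ne c_{i-1}$. It follows that $c_{i-1}$ does not occur among $c_i,\dots,c_{i+d+1}$, and that $c_{i+1}$ does not occur among $c_{i+2},\dots,c_{i+d+1}$. So these are the two letters missing from the latter list, and $u_{i+d+2}$ is the return of $u_{i-1}$, $u_{i+1}$ or $u_{i+2}$. Since $u_{i+d}$ is the return of $u_i$, the two alternations leave only $u_{i+2}$. Thus $i+2$ is early.

So either the first half of the subinterval has no early index, or in the second half the early and non-early indices alternate. In both cases we get $N$ tight indices in progression if $N'$ is large enough.
\end{proof}

Consider a long progression of tight indices $i$, away from its ends. Let $z_i$ be the only letter missing from $c_i,\dots,c_{i+2k-1}$. Since $i+2$ is tight, the letters of pair $i+2k$ are among $c_i,c_{i+1},z_i$. By (P2), one of them is $z_i$. So exactly one cluster of pair $i$ returns in pair $i+2k$; call it \emph{fast}. Call the other one \emph{slow}; its letter is $z_{i+2}$. Therefore
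\begin{quote}
pair $i+2k$ consists of the return of the fast cluster of pair $i$ and the return of the slow cluster of pair $i-2$.
\end{quote}

Suppose that the slow cluster of pair $i-2$ is heavy. Then its return is light, so by (P1) the return of the fast cluster of pair $i$ is heavy. So that fast cluster is light, and the slow cluster of pair $i$ is heavy. Thus the weight of the slow clusters changes at most once along the progression.

Pass to a half of the progression in which this weight is constant. Call the result a \emph{regular} progression: \emph{positive} if the slow clusters are heavy, and \emph{negative} if they are light. We discard a few terms at both ends, so that what we prove applies also to the neighbouring terms.

In a regular progression, fast and slow clusters have opposite weights, and every cluster changes its weight on return. In the positive case we have just seen this. In the negative case the fast clusters are heavy by (P1), so their returns are light, and so the returns of the slow clusters are heavy. Moreover, by (G),
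\begin{equation}\label{sign}
\mu(i)-\nu(i+2k)=\begin{cases}1&\text{in a positive progression,}\\0&\text{in a negative progression.}\end{cases}
\end{equation}

\begin{lemma}\label{order}
Let $i$ belong to a regular progression, and put $j=i+2k$.

\textup{(a)} If $i-1$ and $i+1$ are good, then $u_i$ is slow.

\textup{(b)} If $j-1$ and $j+1$ are good, then $u_j$ is the return of a fast cluster.
\end{lemma}

\begin{proof}
(a) Suppose that $u_i$ is fast and $u_{i+1}$ is slow. Then $u_{i-1}$ is fast, since otherwise pairs $i-1$ and $j$ violate (P2). Also $u_{i+2}$ is slow, since otherwise pairs $i+1$ and $j+2$ violate (P2). So one of the good pairs $i-1$ and $i+1$ has two light clusters, contrary to (P1).

(b) Suppose that $u_j$ is the return of a slow cluster, so that $u_{j+1}$ is the return of a fast one. Apply (P2) to pairs $i-2$ and $j-1$, and to pairs $i$ and $j+1$. It shows that $u_{j-1}$ is the return of a slow cluster and $u_{j+2}$ is the return of a fast one. So one of the good pairs $j-1$ and $j+1$ violates (P1).
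\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower} for odd $a$]
By Lemma~\ref{tight}, used three times, there are regular progressions $I_1,I_2,I_3$ with $I_1\subset[3k,4k]$ and
$$
I_{r+1}\subset[\min I_r+2k+4,\ \max I_r+2k-4]\qquad(r=1,2).
$$
We take $I_3$ with $20$ terms, $I_2$ long enough to guarantee $I_3$, and $I_1$ long enough to guarantee $I_2$. All three lengths are bounded by an absolute constant. This is where $k$ has to be large.

We claim that $I_r$ and $I_{r+1}$ have opposite signs. Suppose first that their terms have the same parity, and assume that the signs agree. Take $i\in I_r$ with $i+2k$ and $i+2k+2$ in $I_{r+1}$. The fast cluster of pair $i$ returns in pair $i+2k$ with the opposite weight, so its return is slow. The slow cluster of pair $i$ returns in pair $i+2k+2$, and its return is fast. Hence both letters come back in the good pair $i+4k+2$, with their original weights. This contradicts (P3).

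Suppose next that the parities differ. Take $i\in I_r$ such that $j=i+2k$ has both neighbours $j\pm1$ in $I_{r+1}$. The indices $j-1,\dots,j+2$ are all good. By Lemma~\ref{order}(b), $u_{j+1}$ is the return of a slow cluster of $I_r$. By Lemma~\ref{order}(a), it is a slow cluster of $I_{r+1}$. Since the weight changes on return, the signs are opposite. The claim is proved.

So for some $r$ the progression $I_r$ is positive and $I_{r+1}$ is negative. Put $i=\max I_r$ and $i'=\min I_{r+1}$. Then $0<i'-i\le2k-42$. By Lemma~\ref{odd}(b), all indices of some parity in $[i-1,i'+1]$ are good. Choose $\varepsilon,\varepsilon'\in\{0,1\}$ so that $i+\varepsilon$ and $i'+\varepsilon'$ have this parity.

By Lemma~\ref{order}(a), $u_i$ is heavy if $\varepsilon=1$, and $u_{i'}$ is light if $\varepsilon'=1$. So $\mu(i+\varepsilon)=\mu(i)+\varepsilon$ and $\mu(i'+\varepsilon')=\mu(i')$. Summing~\eqref{mono}, we get
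$$
\mu(i')-\mu(i)\ge\varepsilon+\frac{i'+\varepsilon'-i-\varepsilon}{2}\ge\frac{i'-i}{2}.
$$

In the same way, put $j=i+2k$ and $j'=i'+2k$. Choose $\eta,\eta'\in\{0,1\}$ so that $j+\eta$ and $j'+\eta'$ belong to a parity class that is entirely good in $[j-1,j'+1]$. By Lemma~\ref{order}(b), $u_j$ is the return of a light cluster if $\eta=1$, and $u_{j'}$ is the return of a heavy cluster if $\eta'=1$. So $\nu(j+\eta)=\nu(j)$ and $\nu(j'+\eta')=\nu(j')+\eta'$. Summing~\eqref{mono}, we get
$$
\nu(j')-\nu(j)\le\frac{j'+\eta'-j-\eta}{2}-\eta'\le\frac{i'-i}{2}.
$$

Hence $\mu(i')-\nu(j')\ge\mu(i)-\nu(j)$. By~\eqref{sign}, the left side is $0$ and the right side is $1$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{cm}
J.~D.~Currie, L.~Mol, \textit{The undirected repetition threshold and undirected pattern avoidance}, arXiv:2006.07474.

\bibitem{dejean}
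F.~Dejean, \textit{Sur un th\'eor\`eme de Thue}, J. Combin. Theory Ser. A 13 (1972), 90--99.

\bibitem{fov}
F.~Fiorenzi, P.~Ochem, E.~Vaslet, \textit{Bounds for the generalized repetition threshold}, Theoret. Comput. Sci. 412 (2011), 2955--2963.

\bibitem{ios}
L.~Ilie, P.~Ochem, J.~Shallit, \textit{A generalization of repetition threshold}, Theoret. Comput. Sci. 345 (2005), 359--369.

\bibitem{is}
L.~Ilie, J.~Shallit, \textit{A generalization of repetition threshold}, arXiv:math/0310144.

\bibitem{mh}
M.~Morse, G.~A.~Hedlund, \textit{Symbolic dynamics II. Sturmian trajectories}, Amer. J. Math. 62 (1940), 1--42.

\bibitem{pansiot}
J.-J.~Pansiot, \textit{\`A propos d'une conjecture de F.~Dejean sur les r\'ep\'etitions dans les mots}, Discrete Appl. Math. 7 (1984), 297--311.

\bibitem{rum}
A.~Rumyantsev, \textit{Upper bound for the generalized repetition threshold}, arXiv:1009.4454.

\end{thebibliography}
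\end{document}
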